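# The optimal prophet inequality for a matroid and a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baek and Ma proved a 1/(2d+2) prophet inequality for sets that are independent in both a matroid and a graph, where d bounds the independence number of each vertex's earlier neighbours. We improve the guarantee to 1/(d+2) and prove that this is optimal for every d. More generally, we obtain 1/(k+d+1) for a graph together with any family of matroids in which each element appears at most k times. The algorithm is deterministic and uses one backward and one forward pass, with no linear program or fixed-point computation. For representable matroids, the guarantee extends to XOS buyers. The analysis also proves a conjecture of Garg, Jordan and Svensson on streaming k-matroid intersection.

## 1. Problem and results

### The model

Elements $N=\{1,\dots,n\}$ arrive in this order, which is known in advance, as in [1]. Their values $V_t\ge0$ are independent, with known distributions and finite means. On seeing $V_t$, the algorithm irrevocably accepts or rejects $t$.

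We are given a graph $G$ on $N$ and finitely many matroids $M_i$ on subsets $N_i\subseteq N$. A set $S$ is *feasible* if it is stable (independent) in $G$ and $S\cap N_i$ is independent in $M_i$ for every $i$. Matroid loops can never be accepted, so we assume there are none.

Write $I(t)=\{i:t\in N_i\}$. Let $\Gamma^-(t)$ and $\Gamma^+(t)$ be the earlier and later neighbours of $t$, and let $\Gamma(Y)$ be the set of vertices with a neighbour in $Y$. For a vector $z$, write $z(S)=\sum_{t\in S}z_t$.

An instance is a **$(k,d)$-instance** if, for every $t$, we have $|I(t)|\le k$ and every stable subset of $\Gamma^-(t)$ has size at most $d$. Baek and Ma study $k\in\{0,1\}$. In their notation, $k=d_1(M)$ and $d=d_2(G)$.

The ordinary prophet earns $\mathbb E\max_{S\text{ feasible}}V(S)$. Our algorithm competes with a stronger benchmark. Let $\mathcal P$ be the set of $x\in[0,1]^N$ such that

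- $x|_{N_i}$ lies in the independent-set polytope of $M_i$ for every $i$, and
- $x(\Gamma^-(t))\le d$ for every $t$.

Define $\mathrm{EA}=\sup\mathbb E\,V(S)$. The supremum is over all joint laws of $(V,S)$ in which each $V_t$ has its given distribution and $(\Pr[t\in S])_t\in\mathcal P$. Every random feasible set has its marginals in $\mathcal P$. Hence EA dominates both the ordinary prophet and the ex-ante prophet of [1], who may correlate the values.

### Previous results

Baek and Ma [1] prove the guarantee $1/((k+1)(d+1))$ for $k\le1$, also for XOS buyers. To my knowledge, their $1/(2d+2)$ has remained the best bound for a matroid and a general graph.

More is known when there is no graph.

- For one matroid, the optimal guarantee $1/2$ is due to Kleinberg and Weinberg [2]. Lee and Singla [3] proved it ex ante.
- For $k$ matroids, the bounds $1/(4k-2)$ [2] and $1/(e(k+1))$ [4] were recently improved to $1/(k+1)$ by Kalantarzadeh and Pashkovich [5] and by MacRury, Nuti and Vondrák [6]. The latter paper covers $k$-matchoids, which are exactly the $(k,0)$-instances. These algorithms do not need to know the arrival order.

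The matchoid theorem does not cover the graph constraint. A star whose centre arrives before its $m$ leaves has $d=1$, but it is not a $q$-matchoid for any $q<m$. Indeed, maximal feasible sets of a $q$-matchoid differ in size by a factor of at most $q$.

### New results

**Theorem 1.** On every $(k,d)$-instance, a deterministic online algorithm has expected value at least
$$\frac{\mathrm{EA}}{k+d+1}.$$
It makes $O(kn^2)$ independence queries and $n$ evaluations of the form $\mathbb E(V_t-z)^+$. It does not need to know $d$. For explicitly given rational distributions, it runs in polynomial time.

**Theorem 2.** For $k\in\{0,1\}$ and every integer $d\ge0$, no online algorithm guarantees a fraction larger than $1/(k+d+1)$ on all $(k,d)$-instances. This holds even against the ordinary prophet and with a partition matroid.

The exact answer to the problem of [1] is therefore $1/(d_1(M)+d_2(G)+1)$. For their main application, a matroid with interval-scheduling constraints, the guarantee rises from $1/4$ to $1/3$. At $d=0$, Theorem 1 recovers the ratio of [5, 6] for a known order.

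We also improve the XOS theorem of [1]. The model is recalled in Section 5.

**Theorem 3.** With XOS buyers, an online algorithm can guarantee the following fractions of the ex-ante prophet's welfare:

- (a) $1/(k+d+1)$, if every $M_i$ is representable over some field;
- (b) $1/(1+\sqrt d)^2$, for one arbitrary matroid and $d\ge1$.

By Theorem 2, part (a) is optimal for $k\le1$. Part (b) beats $1/(2d+2)$ for all $d\ge2$ and is asymptotically optimal as $d\to\infty$.

Section 6 applies the same analysis to the streaming conjecture of [7].

### Method and credit

The graph prices are those of [1], which build on [8]. In each matroid we summarize the future by deterministic weights. These are computed by a stochastic version of the local-ratio update of Garg, Jordan and Svensson [7]. As in [2], an element's matroid price is the loss caused by contracting it.

The new step is a potential function, analysed in Lemma 6. It shows that a single surplus vector pays for all the constraints at once, so their costs add instead of multiplying.

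## 2. Prices in one matroid

Let $M$ have rank function $\operatorname{rk}$ and closure $\operatorname{cl}$. For a nonnegative weight function $h$, put $H_\lambda=\{e:h(e)>\lambda\}$ and define
$$
W_h(Y)=\int_0^\infty\big(\operatorname{rk}(H_\lambda\cup Y)-\operatorname{rk}(Y)\big)\,d\lambda,
\qquad
L_h(Y)=W_h(\emptyset)-W_h(Y).
$$
By the greedy algorithm, $W_h(Y)$ is the maximum weight of an independent set of the contraction $M/Y$. In particular, $L_h(\emptyset)=0$ and $L_h(Y)\le W_h(\emptyset)$.

The set of $\lambda\ge0$ with $e\in\operatorname{cl}(H_\lambda\cup Y)$ is an interval $[0,p)$, where $p\in[0,\infty]$. Denote this $p$ by $p_h(e\mid Y)$. It is nondecreasing in $Y$, and it is infinite exactly when $e\in\operatorname{cl}(Y)$.

**Lemma 4.**

(a) If $e\notin\operatorname{cl}(Y)$, then $L_h(Y+e)-L_h(Y)=p_h(e\mid Y)$.

(b) If $Y'\subseteq Y$, $Z\cap Y=\emptyset$ and $Y\cup Z$ is independent, then
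$$L_h(Y'\cup Z)-L_h(Y')\le L_h(Y\cup Z)-L_h(Y).$$

*Proof.* In (a), the integrand of $W_h(Y)-W_h(Y+e)$ is
$$1-\big(\operatorname{rk}(H_\lambda\cup Y\cup\{e\})-\operatorname{rk}(H_\lambda\cup Y)\big).$$
This is the indicator of $e\in\operatorname{cl}(H_\lambda\cup Y)$. For (b), add the elements of $Z$ one at a time, using (a) and the monotonicity of $p_h(e\mid\cdot)$. ∎

**Lemma 5.** Let $e$ be a non-loop with $h(e)=0$, and let $r\ge0$. Obtain $h'$ from $h$ by setting $h'(e)=p_h(e\mid\emptyset)+r$. Then $W_{h'}(\emptyset)=W_h(\emptyset)+r$, and for every $Y$,
$$
L_{h'}(Y)=L_h(Y)+\min\{r,\delta\},
\qquad\text{where }\ \delta=p_h(e\mid Y)-p_h(e\mid\emptyset)\in[0,\infty].
$$

*Proof.* The change adds $e$ to the level sets with $\lambda<h'(e)$. At such a level, it raises $\operatorname{rk}(H_\lambda\cup Y)$ by one exactly when $\lambda\ge p_h(e\mid Y)$. Hence
$$W_{h'}(Y)-W_h(Y)=\big(h'(e)-p_h(e\mid Y)\big)^+=(r-\delta)^+.$$
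For $Y=\emptyset$ this equals $r$. Finally, $r-(r-\delta)^+=\min\{r,\delta\}$. ∎

From now on, when a set $Y$ is an argument of a function belonging to $M_i$, it stands for $Y\cap N_i$.

## 3. Proof of Theorem 1

### The algorithm

**Backward pass.** This is done before any value is seen. Start with the weight function $h_i^{n+1}\equiv0$ in each matroid. For $t=n,n-1,\dots,1$, compute
$$
\pi_t=\sum_{s\in\Gamma^+(t)}r_s,
\qquad
p_{i,t}=p_{h_i^{t+1}}(t\mid\emptyset)\quad(i\in I(t)),
$$
$$
P_t=\pi_t+\sum_{i\in I(t)}p_{i,t},
\qquad
r_t=\mathbb E(V_t-P_t)^+.
$$
For $i\in I(t)$, obtain $h_i^t$ from $h_i^{t+1}$ by giving $t$ the weight $p_{i,t}+r_t$. For all other $i$, put $h_i^t=h_i^{t+1}$. Let $R=\sum_t r_t$.

**Forward pass.** Suppose the feasible set $Y\subseteq\{1,\dots,t-1\}$ has been accepted. Define
$$
\tau_t(Y)=
\begin{cases}
\infty,&t\in\Gamma(Y),\\
\pi_t+\sum_{i\in I(t)}p_{h_i^{t+1}}(t\mid Y),&\text{otherwise.}
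\end{cases}
$$
Accept $t$ if and only if $V_t>\tau_t(Y)$.

The threshold is finite exactly when $Y+t$ is feasible, so the accepted set stays feasible. Also, $\tau_t(Y)\ge P_t$.

We prove that the algorithm earns at least $R$, and that $\mathrm{EA}\le(k+d+1)R$.

### The algorithm earns at least R

Define the potential
$$
\Phi_t(Y)=\sum_{s\ge t,\ s\notin\Gamma(Y)}r_s-\sum_iL_{h_i^t}(Y).
$$
Then $\Phi_1(\emptyset)=R$ and $\Phi_{n+1}\equiv0$.

**Lemma 6.** Let $Y\subseteq\{1,\dots,t-1\}$ be feasible, and let $\tau=\tau_t(Y)$.

(a) If $\tau<\infty$, then $\Phi_{t+1}(Y+t)\ge\Phi_{t+1}(Y)-\tau$.

(b) $\Phi_t(Y)-\Phi_{t+1}(Y)\le\big(r_t-(\tau-P_t)\big)^+$.

*Proof.* (a) Adding $t$ to $Y$ lowers the first sum in $\Phi_{t+1}$ by at most $\pi_t$. By Lemma 4(a), it raises the second sum by $\sum_{i\in I(t)}p_{h_i^{t+1}}(t\mid Y)$.

(b) For $i\in I(t)$, put $\delta_i=p_{h_i^{t+1}}(t\mid Y)-p_{i,t}\ge0$. Lemma 5 gives
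$$
\Phi_t(Y)-\Phi_{t+1}(Y)=r_t\,\mathbf 1[t\notin\Gamma(Y)]-\sum_{i\in I(t)}\min\{r_t,\delta_i\}.
$$
If $t\in\Gamma(Y)$ or some $\delta_i\ge r_t$, the right side is at most zero. Otherwise it equals $r_t-\sum_i\delta_i=r_t-(\tau-P_t)$. ∎

This proof works for any choice of the numbers $r_s\ge0$, and for any weight functions $h_i^{t+1}$ that vanish at $t$. We use this in Sections 5 and 6.

Let $Y_t$ be the accepted set after step $t$, and let $g_t$ be the value gained at that step. Condition on $Y_{t-1}=Y$, which is independent of $V_t$, and put $\tau=\tau_t(Y)$. Lemma 6(a) gives
$$
g_t+\Phi_{t+1}(Y_t)\ge\Phi_{t+1}(Y)+(V_t-\tau)^+.
$$
Since $\tau\ge P_t$, we have $(V_t-\tau)^+\ge(V_t-P_t)^+-(\tau-P_t)$. Therefore
$$\mathbb E(V_t-\tau)^+\ge\big(r_t-(\tau-P_t)\big)^+.$$
Combining these inequalities with Lemma 6(b) yields
$$
\mathbb E\big[g_t+\Phi_{t+1}(Y_t)\mid Y_{t-1}\big]\ge\Phi_t(Y_{t-1}).\tag{1}
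$$
Taking expectations and summing over $t$ gives $\mathbb E\sum_tg_t\ge R$.

### The benchmark is at most (k+d+1)R

Take any joint law in the definition of EA, and put $x_t=\Pr[t\in S]$. Pointwise,
$$V_t\mathbf 1[t\in S]\le(V_t-P_t)^++P_t\mathbf 1[t\in S].$$
Hence
$$
\mathbb E\,V(S)\le R+\sum_tx_t\pi_t+\sum_i\sum_{t\in N_i}x_tp_{i,t}.\tag{2}
$$
For the graph term, exchanging the order of summation gives
$$
\sum_tx_t\pi_t=\sum_sr_s\,x(\Gamma^-(s))\le dR.\tag{3}
$$
For the matroid terms, Lemma 5 gives $W_{h_i^1}(\emptyset)=r(N_i)$. Since $x|_{N_i}$ is a convex combination of independent sets,
$$
\sum_{t\in N_i}x_tp_{i,t}\le\sum_{t\in N_i}x_th_i^1(t)\le W_{h_i^1}(\emptyset)=r(N_i).\tag{4}
$$
Finally, $\sum_ir(N_i)\le kR$. Substituting in (2) gives $\mathrm{EA}\le(1+d+k)R$.

### Running time

To compute $p_h(t\mid Y)$, greedily extend $Y$ in decreasing order of weight, and record the weight at which $t$ first becomes spanned. The answer is $\infty$ if $t$ is spanned at the start, and $0$ if the positive-weight elements never span it. This takes $O(n)$ queries, and at most $2kn$ such prices are needed.

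Suppose all input values and probabilities have common denominator $D$. By backward induction, all numbers computed at step $t$ are integer multiples of $D^{-(n-t+2)}$. All $r_t$ and all weights are at most the largest input value. Thus all bit lengths are polynomial. This proves Theorem 1. ∎

The duality argument of [3] now gives an online contention resolution scheme.

**Corollary 7.** Let $x\in\mathcal P$, and let each $t$ be active independently with probability $x_t$. Some randomized online rule accepts a feasible set of active elements that contains each $t$ with probability at least $x_t/(k+d+1)$.

*Proof.* For $y\ge0$, apply Theorem 1 to $V_t=y_t\mathbf 1[t\text{ active}]$. Here $\mathrm{EA}\ge y\cdot x$, and the algorithm accepts only active elements. Its acceptance probabilities $q$ therefore satisfy $y\cdot q\ge y\cdot x/(k+d+1)$. There are finitely many deterministic rules, so the minimax theorem gives one mixture that satisfies this inequality for all $y\ge0$. ∎

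## 4. Proof of Theorem 2

We use many groups of rarely valuable elements, as in the lower bound of [2]. Each group has $d+1$ elements. The arrival order and the matroid keep the graph parameter at $d$.

Let $k=1$, and fix $q\in(0,1)$ and $m\ge1$. For $g=1,\dots,m$, group $g$ consists of $a_{g,1},\dots,a_{g,d}$ and $b_g$. There is one further element $c$.

- **Order.** All $a$-elements arrive first, then all $b$-elements, then $c$.
- **Graph.** Each $a_{g,\ell}$ is adjacent to $c$ and to every element of every other group. There are no other edges.
- **Matroid.** At most one element of $\{b_1,\dots,b_m,c\}$ may be chosen. The $a$-elements are unconstrained.
- **Values.** Each group element has value $1$ with probability $q$. Element $c$ has value $1/q$ with probability $q$. Otherwise the values are zero.

Every earlier neighbour of any vertex is an $a$-element. A stable set of $a$-elements lies in a single group, so it has size at most $d$. This is therefore a $(1,d)$-instance.

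**Every online algorithm earns at most $1+dq$.** Condition on the first element it accepts before $c$, if there is one.

- If this is $a_{g,\ell}$, only later elements of group $g$ remain feasible. There are at most $d$ of them, and each has conditional mean $q$. The expected total is at most $1+dq$.
- If this is $b_g$, nothing further can be accepted. The total is at most $1$.
- If there is none, the expected total is at most $\mathbb EV_c=1$.

**The prophet earns nearly $d+2$.** Each whole group is feasible. The prophet can take $c$ when $V_c>0$, and otherwise take a group whose values are all $1$, if one exists. This earns at least
$$1+(1-q)(d+1)\big(1-(1-q^{d+1})^m\big).$$
Letting $m\to\infty$ and then $q\to0$ proves the case $k=1$.

For $k=0$, delete the $b$-elements and the matroid. Online algorithms still earn at most $1+dq$, while the corresponding lower bound for the prophet tends to $d+1$. ∎

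## 5. XOS buyers: proof of Theorem 3

### The model

As in [1], the items $N$ are partitioned into consecutive blocks $B_1,\dots,B_T$. Buyer $j$ arrives at time $j$ with a valuation $v_j$ on subsets of $B_j$ and is immediately allocated one such subset. The valuations are independent and have known, finitely supported distributions. Each is XOS, that is, a maximum of nonnegative additive functions.

The set of all allocated items must be feasible. The parameter $d$ now counts only neighbours in *earlier blocks*.

The prophet chooses any joint law of $(v_1,\dots,v_T,S)$ in which each $v_j$ has its given distribution and $S$ is feasible. Fix this law. Write $S_j=S\cap B_j$, $x_e=\Pr[e\in S]$ and $\mathrm{OPT}=\mathbb E\sum_jv_j(S_j)$.

On $S_j$, let $u$ be an additive function attaining $v_j(S_j)$ in the XOS representation. Put $u=0$ outside $S$. Then
$$
\mathrm{OPT}=\mathbb E\,u(S),\qquad v_j(J)\ge u(J)\quad\text{for all }J\subseteq S_j.\tag{5}
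$$
In this section, $\Gamma$, $\Gamma^+$ and $\Gamma^-$ refer only to edges between different blocks. Thus $x(\Gamma^-(e))\le d$ for every $e$.

### An averaging lemma

Suppose $M$ is represented by vectors in a finite-dimensional space $E$. We may add finitely many *auxiliary vectors* of $E$ as new matroid elements. They carry weights but are never allocated.

**Lemma 8.** Let $h^\omega$ be a random weight function taking finitely many values. There is a deterministic weight function $\bar h$, supported on auxiliary vectors, such that
$$
W_{\bar h}(\emptyset)=\mathbb E\,W_{h^\omega}(\emptyset),
\qquad
L_{\bar h}(Y)\ge\mathbb E\,L_{h^\omega}(Y)\quad\text{for all }Y.
$$

*Proof.* We have $W_{ch}=cW_h$ for $c\ge0$. By induction, it suffices to take two weight functions $f,g$ and find $h$ with $W_h\le W_f+W_g$ everywhere and equality at $\emptyset$.

We use the standard fact that two chains of subspaces have a common adapted basis: each subspace in either chain is spanned by a subset of that basis. To see this, write the chains as $(F_a)$ and $(G_b)$, each increasing from $F_0=G_0=0$ to $E$, and put $m_{a,b}=\dim(F_a\cap G_b)$. For each $a,b\ge1$, choose a basis of a complement of
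$$(F_{a-1}\cap G_b)+(F_a\cap G_{b-1})\quad\text{in}\quad F_a\cap G_b.$$
By induction, the vectors chosen for pairs coordinatewise at most $(a,b)$ span $F_a\cap G_b$. The number chosen for $(a,b)$ is $m_{a,b}-m_{a-1,b}-m_{a,b-1}+m_{a-1,b-1}$. These numbers sum to $\dim E$, so all the chosen vectors together form the required basis.

Apply this fact to the spans of the level sets of $f$ and of $g$, obtaining a basis $X$. The functions $W_f$ and $W_g$ depend only on these spans. We may therefore replace $f$ and $g$ by weight functions on $X$ whose level sets have the same spans. Put $h=f+g$.

Now $W_h(Y)$ is the maximum of $f(Z)+g(Z)$ over subsets $Z\subseteq X$ that are independent modulo the span of $Y$. This is at most $W_f(Y)+W_g(Y)$. For $Y=\emptyset$, the choice $Z=X$ gives equality. ∎

### Proof of part (a)

Call $\omega_j=(S_j,u|_{S_j})$ the *proposal* of buyer $j$. On seeing $v_j$, the algorithm samples a proposal from its conditional law given $v_j$. The sampled proposals are independent, and each has the same marginal law as under the prophet.

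The algorithm will allocate a subset of the proposed set. Edges inside a block are then automatically respected. By (5), it suffices to count the $u$-value allocated.

**Backward pass.** Start with $\bar h_i^{T+1}=0$. For $j=T,\dots,1$, suppose that $\bar h_i^{j+1}$ and the numbers $r_e$ for later blocks have been defined. Put $\pi_e=r(\Gamma^+(e))$ for $e\in B_j$.

For each possible proposal $\omega=(A,u)$ of buyer $j$, run the backward pass of Section 3 over the items of $A$. Use the deterministic values $u_e$, and start from the weight functions $\bar h_i^{j+1}$. This produces prices $p^\omega_{i,e}$, final weight functions $h_i^\omega$, and surpluses
$$
r_e^\omega=\Big(u_e-\pi_e-\sum_{i\in I(e)}p^\omega_{i,e}\Big)^+\qquad(e\in A).\tag{6}
$$
Put $r_e^\omega=0$ for $e\in B_j\setminus A$. Set $r_e=\mathbb E\,r_e^\omega$, and obtain $\bar h_i^j$ from the functions $h_i^\omega$ by Lemma 8. Let $R=r(N)$.

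**Forward pass.** On proposal $\omega=(A,u)$, run the forward pass of Section 3 over $A$, using the data computed for $\omega$ and the items accepted so far.

**The algorithm earns at least $R$.** Define
$$
\Psi_j(Y)=\sum_{e\in(B_j\cup\dots\cup B_T)\setminus\Gamma(Y)}r_e-\sum_iL_{\bar h_i^j}(Y).
$$
Define $\Psi_j^\omega$ in the same way, but with $r_e^\omega$ for $e\in B_j$ and with $h_i^\omega$ in place of $\bar h_i^j$.

Suppose the current set is $Y$, and proposal $\omega$ leads to allocating $J$. Applying (1) to the successive items of $A$, whose values are now deterministic, gives
$$u(J)+\Psi_{j+1}(Y\cup J)\ge\Psi_j^\omega(Y).$$
Lemma 8 gives $\mathbb E_\omega\Psi_j^\omega(Y)\ge\Psi_j(Y)$. Since $\omega$ is independent of $Y$, telescoping shows that the expected welfare is at least $\Psi_1(\emptyset)=R$.

**The prophet earns at most $(k+d+1)R$.** Lemmas 5 and 8 imply
$$
W_{\bar h_i^1}(\emptyset)=r(N_i),\qquad L_{\bar h_i^{j+1}}\le L_{\bar h_i^j}.\tag{7}
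$$
Fix a proposal $\omega=(A,u)$ of buyer $j$ and a matroid $M_i$, and write $h=\bar h_i^{j+1}$. When $e\in A\cap N_i$ is processed in the backward pass, the current weights differ from $h$ only on $Z=\{e'\in A\cap N_i:e'>e\}$. Each current level set therefore lies in the union of $Z$ and the corresponding level set of $h$. Since $A\cap N_i$ is independent,
$$p^\omega_{i,e}\le p_h(e\mid Z)=L_h(Z+e)-L_h(Z).$$
Summing over $e$ and using (7) gives
$$\sum_{e\in A\cap N_i}p^\omega_{i,e}\le L_h(A)\le L_{\bar h_i^1}(A).$$
Now draw the proposals from the prophet's joint law. By (6),
$$
u(S)\le\sum_j\sum_{e\in S_j}r_e^{\omega_j}+\pi(S)+\sum_i\sum_jL_{\bar h_i^1}(S_j).
$$
The first term has mean $R$. The second has mean at most $dR$, as in (3). Since $S\cap N_i$ is independent, Lemma 4(b) and (7) give
$$\sum_jL_{\bar h_i^1}(S_j)\le L_{\bar h_i^1}(S)\le r(N_i).$$
So the third term is at most $kR$, which proves part (a). ∎

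### Proof of part (b)

We rescale the two prices of [1] and use the fact that buyers' utilities are nonnegative. We may assume the matroid is defined on all of $N$. Put $\beta=1/\sqrt d\le1$ and $\gamma=\beta/(1+\beta)$.

Under the prophet's law, define by backward induction
$$
\pi_e=\beta\sum_{f\in\Gamma^+(e)}\bar w_f,\qquad w_e=(u_e-\pi_e)^+,\qquad\bar w_e=\mathbb Ew_e.
$$
Let $Q(Y)=\mathbb E\,W_w(Y)$. The support of $w$ lies in the independent set $S$, so $Q_0:=Q(\emptyset)=\bar w(N)$. As in (3),
$$
\mathrm{OPT}\le Q_0+\sum_ex_e\pi_e\le(1+\beta d)Q_0.\tag{8}
$$
Let $Y_{j-1}$ be the set allocated before buyer $j$. Offer her every $J\subseteq B_j$ for which $Y_{j-1}\cup J$ is feasible, at the price
$$\pi(J)+\gamma\big(Q(Y_{j-1})-Q(Y_{j-1}\cup J)\big).$$
She takes a set maximizing her utility, which is value minus price.

Let $Y$ be the final allocated set. Put $K=\bigcup_{e\in Y}\Gamma^+(e)$, $\kappa=\mathbb E\,\bar w(K)$ and $Q_1=\mathbb E\,Q(Y)$. The expected revenue satisfies
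$$
\mathrm{Rev}\ge\gamma(Q_0-Q_1)+\beta\kappa.\tag{9}
$$

To bound the expected total utility $U$, draw a copy $(v',S',w')$ from the prophet's law, independently of the run. Let $Z$ be a maximum $w'$-weight independent set of $M/Y$ contained in the support of $w'$. Put $J_j=(Z\setminus K)\cap B_j$. Then $Y_{j-1}\cup J_j$ is feasible, and (5) gives $v'_j(J_j)-\pi(J_j)\ge w'(J_j)$.

The pairs $(v'_j,Y_{j-1})$ and $(v_j,Y_{j-1})$ have the same law. Hence buyer $j$'s expected maximum utility is at least
$$\mathbb E\Big[w'(J_j)-\gamma\big(Q(Y_{j-1})-Q(Y_{j-1}\cup J_j)\big)\Big].$$
By Lemma 4(b), replacing $Y_{j-1}$ by $Y\cup J_1\cup\dots\cup J_{j-1}$ can only increase the difference of $Q$-values. The resulting differences telescope to at most $Q(Y)$. Also $\mathbb E\,w'(Z\setminus K)\ge Q_1-\kappa$, because $w'$ is independent of $Y$. Thus
$$
U\ge(1-\gamma)Q_1-\kappa.\tag{10}
$$
The empty set is free, so $U\ge0$. Using $\beta\le1$, (9), (10) and $\beta(1-\gamma)=\gamma$, the expected welfare is
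$$\mathrm{Rev}+U\ge\mathrm{Rev}+\beta U\ge\gamma Q_0.$$
By (8), this is at least $\gamma\,\mathrm{OPT}/(1+\beta d)=\mathrm{OPT}/(1+\sqrt d)^2$. ∎

## 6. The conjecture of Garg, Jordan and Svensson

Consider $k\ge1$ matroids on a common ground set, no graph, and deterministic weights $v_t$. Number the elements so that they are streamed in the order $n,n-1,\dots,1$. Fix $\varepsilon\ge0$.

Run the backward pass with one change. If $v_t>(1+\varepsilon)P_t$, *store* $t$ and set $r_t=v_t-P_t$. Otherwise set $r_t=0$. An unstored element receives the weight $p_{i,t}$, which changes the span of no level set. It can therefore be forgotten without affecting any price.

This is the local-ratio rule of [7]. That paper proves, using matroid kernels, that for $k=2$ the stored set contains a 2-approximate solution, up to $\varepsilon$. It shows that the kernel argument fails for $k\ge3$, and conjectures that the stored set nevertheless contains a $k$-approximate solution, up to $\varepsilon$. I know of no earlier proof.

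**Theorem 9.** Let $K$ be the stored set, and let $v^*$ be the maximum weight of a common independent set.

(a) Every $K'\subseteq K$ contains a common independent set of weight at least $r(K')$.

(b) $r(K)\ge v^*/((1+\varepsilon)k)$. A $(1+\varepsilon)k$-approximate solution can be found from the stored data in polynomial time.

(c) If $0<\varepsilon\le1$ and all weights lie in $[1,\Delta]$, then $|K|=O(\rho\,\varepsilon^{-1}\log(2\Delta/\varepsilon))$, where $\rho$ is the smallest rank of the $k$ matroids.

*Proof.* (a) Run the forward pass, rejecting every element outside $K'$. For $t\in K'$, inequality (1) holds as before. For $t\notin K'$, Lemma 6(b) shows that the potential falls by at most $r_t$. The accepted weight is therefore at least $R-r(N\setminus K')=r(K')$.

(b) Every element satisfies $v_t\le(1+\varepsilon)\sum_ih_i^1(t)$. This follows from $v_t=P_t+r_t$ if $t$ is stored, and from $v_t\le(1+\varepsilon)P_t$ otherwise. Summing over an optimal set gives
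$$v^*\le(1+\varepsilon)\sum_iW_{h_i^1}(\emptyset)=(1+\varepsilon)k\,r(K).$$
The forward pass in (a), with $K'=K$, uses only stored data.

(c) Fix a matroid $M_i$ of rank $\rho$. A stored element has $r_t>\varepsilon P_t$ and $r_t>\varepsilon v_t/(1+\varepsilon)\ge\varepsilon/2$. Hence
$$\max\{(1+\varepsilon)p_{i,t},\ \varepsilon/2\}<h_i^1(t)\le v_t\le\Delta.$$
The interval $[p_{i,t},h_i^1(t))$ therefore contains a point $\lambda=(\varepsilon/2)(1+\varepsilon)^\ell$ with $\ell$ a nonnegative integer. Storing $t$ raises the rank of the level set at this $\lambda$. There are $O(\varepsilon^{-1}\log(2\Delta/\varepsilon))$ such points below $\Delta$, and the rank at each can rise at most $\rho$ times. ∎

## 7. What remains open

Theorems 1 and 2 settle the problem of one matroid and one graph for every $d$. Three related questions are not answered here.

1. Is $1/(k+d+1)$ optimal for $k\ge2$?
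2. Is $1/3$ optimal for a matroid with interval constraints? The graph in Theorem 2 is not an interval graph.
3. Does the guarantee $1/(d+2)$ for XOS buyers hold for non-representable matroids?

## References

1. J. Baek and W. Ma. Prophet inequalities on the intersection of a matroid and a graph. SAGT 2019; arXiv:1906.04899.
2. R. Kleinberg and S. M. Weinberg. Matroid prophet inequalities. STOC 2012; arXiv:1201.4764.
3. E. Lee and S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. ESA 2018; arXiv:1806.09251.
4. M. Feldman, O. Svensson and R. Zenklusen. Online contention resolution schemes. SODA 2016.
5. S. Kalantarzadeh and K. Pashkovich. Simple and almost non-adaptive 1/2-approximation for matroid prophet inequalities. arXiv:2607.20269, 2026.
6. C. MacRury, P. Nuti and J. Vondrák. Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939, 2026.
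7. P. Garg, L. Jordan and O. Svensson. Semi-streaming algorithms for submodular matroid intersection. arXiv:2102.04348, 2021.
8. P. Rusmevichientong, M. Sumida and H. Topaloglu. Dynamic assortment optimization for reusable products with random usage durations. Management Science, 2020.
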